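\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\mathrm{Rev}}

\title{A Short Proof of the Quantum Speed-Up for Classical Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the communication needed to sell items to one strategic buyer. Rubinstein and Zhou proved that if a mechanism allocates among $B$ bundles, then an incentive compatible quantum protocol recovers a $1-\delta$ fraction of its revenue with $O(\log B)$ qubits in expectation, however small $\delta$ is. Their proof splices a quantum spot-check into a classical protocol that streams probabilities to infinite precision.

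We give a short, self-contained proof that needs no streaming. The buyer rounds his lottery to a finite list with $k$-bit names, and the seller audits him with probability $1/k$. The analysis rests on one application of Cauchy--Schwarz. The buyer sends $\lceil\log B\rceil+2$ qubits in expectation, and the protocol also has bounded length in the worst case.
\end{abstract}

\section{Introduction}

We study a seller who offers $n$ items to a single risk-neutral buyer, whose valuation is drawn from a known prior. A revenue-optimal mechanism may offer infinitely many lotteries. If the buyer could be trusted, he would sample his own lottery and announce the result. A strategic buyer would announce his favorite result instead, so the protocol has to be Incentive Compatible (IC).

Classically, this requirement is expensive. Rubinstein and Zhao~\cite{RZ21} show that any constant-factor approximation of the optimal revenue can require $\Omega(n)$ expected bits for a unit-demand buyer, and $2^{\Omega(n)}$ for an XOS buyer. Rubinstein and Zhou~\cite{RZ25} show that $O(\log n)$ and $O(n)$ qubits, respectively, suffice. Their protocol runs on top of a classical protocol of unbounded length, and much of their proof is spent analyzing that protocol and making the two fit together. This raises the following question:

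\begin{quote}
Is the quantum spot-check enough on its own?
\end{quote}

\subsection{Our Contributions}

We show that it is, and obtain a simpler proof of the first and main theorem of~\cite{RZ25}. As in that paper, the mechanism we start from is direct, IC and individually rational (IR).

\begin{theorem}[Efficient in-expectation quantum auction protocols~\cite{RZ25}]\label{thm:main}\hfill

Fix a prior $\cD$ on combinatorial valuations with values in $[0,U]$, and a mechanism $\cM$ whose allocations are supported on $B$ bundles. For every $\delta>0$, some IC and IR quantum auction protocol earns at least $1-\delta$ times the expected revenue of $\cM$ and exchanges $O(\log B)$ qubits in expectation.\footnote{Logarithms are in base $2$, and for $B=1$ the bound means $O(1)$.} The hidden constant is absolute.
\end{theorem}

We prove it in the following explicit form, which does not refer to the prior. Here $\cQ(v)$ is the expected payment of type $v$ in $\cM$.

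\begin{theorem}[Explicit version]\label{thm:explicit}\hfill

For $\cM$ as above and every $\eps\in(0,1)$, there are IR quantum auction protocols of both of the following kinds.
\begin{itemize}
\item[(a)] An exactly IC protocol in which every type $v$ pays at least $\cQ(v)-3\eps U$ in expectation.
\item[(b)] A $2\eps^2U$-IC protocol that implements $\cM$ exactly, and in which the suggested strategy is never charged more than $U$.
\end{itemize}
In both, whatever the buyer does, he sends $\lceil\log B\rceil+2$ qubits in expectation and $O(B\log(2/\eps))$ in the worst case, and he pays at most $O(UB\eps^{-2}\log(2/\eps))$.
\end{theorem}

Part (a) gives Theorem~\ref{thm:main}. Part (b) recovers the approximately IC protocol that~\cite{RZ25} build on the way, now with bounded length. The large payments remain, and~\cite{RZ25} prove that they cannot be avoided. We do not treat that lower bound or their results on two items.

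\subsection{Key Takeaway: Precision Is Free When Audits Are Rare}

In~\cite{RZ25}, the audit rate is $\Theta(1/B)$ and the quantum message encodes $2\log B$ binary digits of each probability. The remaining digits are handled by three further components:
\begin{itemize}
\item a classical protocol that streams digits, repairs inconsistent ones, and stops at a random time;
\item a message reporting the probability mass lost to truncation, which alters the audit rate and is itself audited;
\item a calculation showing that the quantum and classical stages together produce the right lottery.
\end{itemize}
We need none of these. We choose the precision first and the audit rate second. However large a finite list of lotteries is, asking for a $k$-bit name with probability $1/k$ costs one bit on average. Rounding to the list introduces no bias, because the buyer can round at random himself.

\subsection{Additional Related Works}

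The proof in~\cite{RZ25} is the only earlier one we know. From it we keep the central idea: encode a lottery in amplitudes, occasionally test the state against a classical description, and fine a failure. Replacing a price by a random payment in $\{0,U\}$ also comes from~\cite{RZ21,RZ25}. Discounting prices to turn approximate IC into exact IC is due to Nisan (see~\cite{BBHM05} and~\cite[Theorem~7]{GW21}). It is used in~\cite{RZ25} too, and combining it with the rounding of a menu is standard~\cite{DHN14,BGN22}. Verification of a quantum state backed by a fine appears in quantum gambling~\cite{GVW99}, and trading the chance of detection against the size of a fine goes back at least to Becker~\cite{Bec68}. Our contribution is the way these ingredients are assembled. We prove every step that we use.

\subsection{Organization}

Sections~\ref{sec:quantum}--\ref{sec:model} fix notation and the model, Section~\ref{sec:overview} sketches the argument, and Section~\ref{sec:proof} gives the proof.

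\section{Preliminaries I: Quantum}\label{sec:quantum}

For a probability vector $y\in\mathbb{R}^N$, let $\ket{\sqrt y}=\sum_a\sqrt{y_a}\ket a$. Measuring a unit vector $\ket\phi\in\mathbb{C}^N$ in the computational basis gives the distribution $\mu(\phi)=(|\phi_a|^2)_a$. \emph{Testing} $\ket\phi$ against $\ket{\sqrt y}$ means applying the two-outcome measurement defined by the projection onto $\ket{\sqrt y}$. The test fails with probability $1-|\braket{\sqrt y|\phi}|^2$. We use one standard inequality (see e.g.~\cite{FvdG99}).

\begin{lemma}\label{lem:cs}
$\|\mu(\phi)-y\|_1\le 2\sqrt{1-|\braket{\sqrt y|\phi}|^2}$.
\end{lemma}

\begin{proof}
Put $\alpha_a=|\phi_a|$, $\beta_a=\sqrt{y_a}$ and $c=\sum_a\alpha_a\beta_a\ge|\braket{\sqrt y|\phi}|$. By Cauchy--Schwarz,
\[
\sum_a|\alpha_a^2-\beta_a^2|\le\|\alpha-\beta\|_2\,\|\alpha+\beta\|_2=\sqrt{(2-2c)(2+2c)}=2\sqrt{1-c^2}.\qedhere
\]
\end{proof}

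\section{Preliminaries II: Mechanism Design}\label{sec:md}

A \emph{type} is a function $v:2^{[n]}\to[0,U]$, on which we assume no further structure. A mechanism $\cM=(\cA,\cQ)$ gives each type $v$ a distribution $\cA(v)$ over bundles and an expected payment $\cQ(v)\ge0$. Writing $v(\cA(w))$ for the expected value of the bundle, IC and IR say that for all types $v,w$,
\[
v(\cA(v))-\cQ(v)\ \ge\ v(\cA(w))-\cQ(w)
\qquad\text{and}\qquad
v(\cA(v))-\cQ(v)\ \ge\ 0.
\]
In particular $\cQ(v)\le U$. The revenue is $\Rev=\mathbb{E}_{v\sim\cD}[\cQ(v)]$.

\section{Quantum Communication Model with a Strategic Buyer}\label{sec:model}

We work in the model of~\cite{RZ25}. The parties start without entanglement and take turns sending one qubit. A party with nothing to say sends a dummy qubit, for which we use a fresh $\ket0$. The seller follows a fixed sequence of measurements. Each of them either continues the protocol or ends it with one of finitely many pairs of a bundle and a non-negative price. Coin tosses are a special case of such measurements. The buyer may use any quantum strategy, with a private memory of any finite size.

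A \emph{quantum auction protocol} is a seller's strategy together with a suggested strategy for each type. It is \emph{$\gamma$-IC} if no type can gain more than $\gamma$ in expected utility by leaving his suggested strategy, and \emph{IC} if it is $0$-IC. It is \emph{IR} if each type's suggested strategy has non-negative expected utility. It \emph{implements} $\cM$ if the suggested strategy of each type $v$ results in bundle distribution $\cA(v)$ and expected payment $\cQ(v)$.

Our seller sends only dummy qubits, so the total communication is twice the buyer's.

\section{Technical Overview}\label{sec:overview}

The buyer picks a lottery $y_j$ from a finite list and starts sending $\ket{\sqrt{y_j}}$ followed by the name $j$. Usually the seller stops him before the name and measures the state. Occasionally she reads on, and tests the state against the name.

A state that fails the test with probability $d^2$ moves the lottery by at most $2d$. We set the fine so that its expected cost is $d^2/\eps^2$. Since $2d\le d^2/\eps^2+\eps^2$, tampering gains at most $\eps^2$. Rounding to the list gains the buyer another $\eps^2$ at most. Finally, we discount prices by a fraction $\eps$. A buyer who lowers his expected price by $\Delta$ then gives up $\eps\Delta$ of discount, and he will not do so unless $\Delta\le2\eps$.

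\section{Quantum Protocols for General Valuations}\label{sec:proof}

We prove Theorem~\ref{thm:explicit} and deduce Theorem~\ref{thm:main}. Scale values and payments so that $U=1$, and fix $\eps\in(0,1)$.

\subsection{Warm-up: A Finite List of Lotteries}

Let $N=2^{\lceil\log B\rceil+1}$. A \emph{ticket} is a pair consisting of one of the $B$ bundles and a price in $\{0,1\}$. Enumerate all tickets as $(S_a,t_a)$ for $a\in[N]$, with repetitions if needed. A \emph{lottery} is a probability vector $x$ on $[N]$. Its price, and its utility for type $v$, are
\[
p(x)=\sum_a x_at_a,\qquad u_v(x)=\sum_a x_a\,\bigl(v(S_a)-t_a\bigr).
\]
Since $|v(S_a)-t_a|\le1$, we have $|u_v(x)-u_v(x')|\le\|x-x'\|_1$.

Let $x_v$ be a lottery that draws its bundle from $\cA(v)$ and independently has price $1$ with probability $\cQ(v)$. Then $p(x_v)=\cQ(v)$. Because $\cM$ is IC and IR, $u_v(x_v)\ge u_v(x_w)$ and $u_v(x_v)\ge0$ for all types $v,w$.

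Cut the simplex of lotteries along the grid of cubes of side $1/m$, where $m=\lceil N/\eps^2\rceil$. This gives finitely many closed cells, each a polytope of $\ell_1$-diameter at most $\eps^2$. List the vertices of every cell that contains some $x_w$. Repeating entries if needed, index the list as $(y_j)_{j\in\{0,1\}^k}$ for some $k\ge1$. It has two properties.
\begin{itemize}
\item[(L1)] Every $x_v$ is a convex combination of the $y_j$, namely of the vertices of its cell.
\item[(L2)] $u_v(y_j)\le u_v(x_v)+\eps^2$ for all $v$ and $j$. Indeed, $y_j$ is within $\eps^2$ of some $x_w$, and $u_v(x_w)\le u_v(x_v)$.
\end{itemize}

\subsection{Quantum Protocol}

\paragraph{Seller's strategy}
The protocol has a discount $\eta$, which is $\eps$ for part (a) and $0$ for part (b). The seller receives a register $R$ of $\log N$ qubits and then tosses a coin.
\begin{itemize}
\item With probability $1-1/k$, she measures $R$ in the computational basis to obtain $a\in[N]$.
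\item With probability $1/k$, she \emph{audits}. She receives a further register $J$ of $k$ qubits and measures it to obtain $j\in\{0,1\}^k$. She tests $R$ against $\ket{\sqrt{y_j}}$, and draws $a$ from $y_j$ with her own coins.
\end{itemize}
She allocates $S_a$ and charges $(1-\eta)t_a$. If a test failed, she adds a fine of $k/\eps^2$.

For any strategy of the buyer, let $z$ be the distribution of $a$ and let $f$ be the expected fine. For type $v$,
\begin{equation}\label{eq:payoffs}
\text{expected utility}=u_v(z)+\eta\,p(z)-f,\qquad
\text{expected payment}=(1-\eta)\,p(z)+f.
\end{equation}

\paragraph{Buyer's possible strategies}
The buyer receives nothing but $\ket0$'s until the protocol ends. His strategy therefore matters only through the density matrix $\rho$ on $RJ$ that he would deliver if he were never stopped. He cannot act on $R$ after sending it, so stopping him early merely traces out $J$. The seller either ignores $J$ or measures it in the computational basis, so we may replace $\rho$ by its block-diagonal part $\sum_j\rho_j\otimes\ket j\!\bra j$.

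Diagonalizing each $\rho_j$ shows that every strategy, entangled or not, is equivalent to a mixture of \emph{messages} $\ket\phi\ket j$. Conversely, the buyer can send any such mixture. The message $\ket\phi\ket j$ gives
\begin{equation}\label{eq:message}
z=\Bigl(1-\frac1k\Bigr)\mu(\phi)+\frac1k\,y_j,\qquad
f=\frac{1-|\braket{\sqrt{y_j}|\phi}|^2}{\eps^2}.
\end{equation}
Utility is continuous on the compact set of messages, so every type has a best response.

\paragraph{Buyer's honest strategy}
By (L1), type $v$ can draw a random $j$ with $\mathbb{E}[y_j]=x_v$ and send $\ket{\sqrt{y_j}}\ket j$. By~\eqref{eq:message}, this gives $z=x_v$ and $f=0$.

\paragraph{Approximate IC}
For any message, \eqref{eq:message} and Lemma~\ref{lem:cs} give
\[
\|z-y_j\|_1\ \le\ \|\mu(\phi)-y_j\|_1\ \le\ 2\eps\sqrt f\ \le\ f+\eps^2 .
\]
Hence $u_v(z)-f\le u_v(y_j)+\eps^2$, and (L2) yields
\begin{equation}\label{eq:upper}
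u_v(z)-f\ \le\ u_v(x_v)+2\eps^2 .
\end{equation}
By averaging, \eqref{eq:upper} holds for every strategy.

For part (b), take $\eta=0$ and suggest the honest strategy. It implements $\cM$, so it is IR, and it is never fined. By~\eqref{eq:upper}, the protocol is $2\eps^2$-IC.

\paragraph{Exact IC and revenue}
For part (a), take $\eta=\eps$ and suggest a best response to each type.\footnote{Choosing the lexicographically first optimal message makes the suggestion a Borel function of $v$.} The protocol is then IC. A best response does at least as well as the honest strategy, so by~\eqref{eq:payoffs} it satisfies
\begin{equation}\label{eq:lower}
u_v(z)+\eps\,p(z)-f\ \ge\ u_v(x_v)+\eps\,\cQ(v)\ \ge\ 0 .
\end{equation}
This proves IR. Subtracting~\eqref{eq:upper} from the first inequality in~\eqref{eq:lower} gives $p(z)\ge\cQ(v)-2\eps$. Since $p(z)\le1$ and $f\ge0$, the expected payment is at least $p(z)-\eps\ge\cQ(v)-3\eps$.\footnote{Unlike the honest strategy, a best response may be fined. By~\eqref{eq:lower} we have $f\le1$, so this happens with probability at most $\eps^2/k$. The exactly IC protocol of~\cite{RZ25} likewise lets the buyer re-optimize after the discount.}

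\paragraph{Communication complexity}
Under any strategy, the expected number of qubits sent by the buyer is
\[
\log N+\frac1k\cdot k=\lceil\log B\rceil+2 .
\]

Only the worst-case bounds depend on the size of $k$. At a vertex of a cell, $N-1$ coordinates are multiples of $1/m$, and hence so is the last one. There are at most $\binom{m+N}{N}\le(e(m+N)/N)^N\le(9/\eps^2)^N$ such lotteries, so we may take $k=O(B\log(2/\eps))$. The buyer never sends more than $\log N+k$ qubits or pays more than $1+k/\eps^2$. Undoing the scaling completes the proof of Theorem~\ref{thm:explicit}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\delta\le1$. If $\Rev>0$, apply Theorem~\ref{thm:explicit}(a) with $\eps=\delta\,\Rev/(3U)\le1/3$. The expected revenue is at least $\Rev-3\eps U=(1-\delta)\Rev$. If $\Rev=0$, any $\eps$ will do, because payments are non-negative. In both cases the expected communication, dummy qubits included, is $O(\log B)$ with an absolute constant.
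\end{proof}

\end{document}
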